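# A short proof of Navier–Stokes flexibility beyond $W^{1,6/5}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Wang proved that any two finite-energy states on $\mathbb T^3$ can be joined, up to an arbitrarily small $L^2$ error, by a weak Navier–Stokes solution in $C_tW^{1,p}_x$ with $p=6/5+5\cdot10^{-5}$. We give a short, self-contained proof. It reaches the larger exponent $6/5+10^{-3}$ and attains smooth endpoint states exactly. The ingredients are an identity for a Hill vortex of fixed radius driven along an arbitrary path, and a greedy choice of that path.

## 1. Introduction

Let $\mathbb T^3=(\mathbb R/\mathbb Z)^3$ and fix $\nu>0$. Let $L^2_\sigma$ be the space of mean-zero, divergence-free fields in $L^2(\mathbb T^3)$. A *weak solution* of the Navier–Stokes equations is a field $u\in C([0,1];L^2_\sigma)$ such that
$$
\int_0^1\!\!\int_{\mathbb T^3}\big[u\cdot\partial_t\varphi+(u\otimes u):\nabla\varphi+\nu u\cdot\Delta\varphi\big]\,dx\,dt+\int_{\mathbb T^3}u(0)\cdot\varphi(0)\,dx=0 \tag{1}
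$$
for every divergence-free $\varphi\in C_c^\infty(\mathbb T^3\times[0,1))$. The pressure is the distribution $-\Delta^{-1}\operatorname{div}\operatorname{div}(u\otimes u)$. No energy inequality is imposed.

### Previous results

Building on the convex integration method of De Lellis and Székelyhidi [7], Buckmaster and Vicol [5] proved that weak solutions are not unique. Buckmaster, Colombo and Vicol [4] joined any two strong solutions by a weak solution in $C_t(H^\beta\cap W^{1,1+\beta})$, for some small $\beta>0$.

The exponent $p=6/5$ is a natural barrier for $\nabla u\in C_tL^p$. Above it, concentrating a perturbation of given energy makes the $L^p$ norm of its gradient larger. Bruè, Colombo and Kumar [2] crossed the analogous barrier $p=1$ for the two-dimensional Euler equations, using time averages of a single moving dipole. Their scheme has been adapted to the SQG equation by Bruè, Jin and Nguyen [3], and to Euler flows on $\mathbb R^2$ with $L^1$ vorticity by Li [10]. Nguyen and Wang adapted it to Navier–Stokes, using Hill's spherical vortex [8].

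**Theorem A** (Nguyen–Wang [11, Theorem 1.1])**.** *Let $\bar p=\frac65+5\cdot10^{-5}$. For all $\varepsilon>0$ and $u^{(0)},u^{(1)}\in L^2_\sigma$ there is a weak solution $u$ with $\nabla u\in C([0,1];L^{\bar p})$ and*
$$\|u(0)-u^{(0)}\|_{L^2}<\varepsilon,\qquad \|u(1)-u^{(1)}\|_{L^2}<\varepsilon .$$

To our knowledge, [11] contains the only previous proof of this theorem and the best previous exponent.

### What is new

We give a much shorter proof, of a stronger statement.

**Theorem 1.** *Let $p_*=\frac65+10^{-3}$. For all smooth $U_0,U_1\in L^2_\sigma$ there is a weak solution $u\in C([0,1];W^{1,p_*}(\mathbb T^3))$ with $u(0)=U_0$ and $u(1)=U_1$.*

Theorem A follows at once: take $U_0,U_1$ to be mollifications of $u^{(0)},u^{(1)}$, and use $p_*>\bar p$. The nonuniqueness theorem of [11] also follows, now for every smooth datum (Corollary 5).

There are three simplifications.

1. **The building block is explicit.** In [11] the vortex is cut off, mollified and projected, and its radius varies along the solution of an ODE. We keep the radius fixed and cut off a scalar potential. The resulting field is compactly supported and exactly divergence-free. Along any path $X(t)$ it acts like a particle of mass $M$, producing the stress $M\dot X\otimes\dot X$ spread around $X$ (Lemma 2).

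2. **The path is chosen greedily.** Up to a pressure and a small error, the stress we need is an average of the stresses of short straight excursions. A three-line Hilbert space argument selects one excursion per time slot (Lemma 3). This replaces the nine rational directions, the lattice density estimate, the frozen coefficients, the orbit-adapted source and the counting of periods in [11].

3. **The iteration has one large parameter.** It does not mollify the previous flow or track time derivatives. The iterates converge strongly in the target space.

The only analytic tools are the Hölder, Minkowski and Sobolev inequalities and Plancherel's theorem. No result from the cited papers is used.

### Sources of the ideas

The strategy of using one concentrated travelling vortex, smoothing its source, and cancelling the stress on time average is due to [2]. The choice of Hill's vortex and the treatment of viscosity as an error term follow [11]. Temporal correctors go back to [5, 6]. Straight segments replace closed orbits also in [10], where they are equally spaced and are traversed by a dipole of variable radius. Describing a vortex by its impulse density, modulo gradients, is classical [12, 13]. Lemma 3 is a variant of the Maurey–Jones–Barron lemma [1, 9], used here in the manner of chattering controls.

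## 2. Notation

Put
$$\mathcal N(u)=\partial_tu+\operatorname{div}(u\otimes u)-\nu\Delta u,\qquad Df=\nabla f+(\nabla f)^T .$$
For vector-valued distributions, $f\equiv g$ means that $f-g$ is a spatial gradient. The Leray projection $\mathbb P=\mathrm{Id}-\nabla\Delta^{-1}\operatorname{div}$ is bounded on each $H^k$ and satisfies $\mathbb Pf\equiv f$. Since $\operatorname{div}Df=\Delta f+\nabla\operatorname{div}f$, we have
$$\Delta f\equiv\operatorname{div}Df. \tag{2}$$

Matrices carry the Frobenius norm. Functions compactly supported in the ball $B_{1/2}\subset\mathbb R^3$ are also regarded as functions on $\mathbb T^3$. We use the norm
$$\|f\|_{BV}=\|f\|_{L^1}+\sup_{h\ne0}\frac{\|f(\cdot-h)-f\|_{L^1}}{|h|},$$
which satisfies $\|f\|_{BV}\lesssim\|f\|_{W^{1,1}}$. The embeddings $W^{1,3/2}\subset L^3$ and $W^{1,1}\subset L^{3/2}$ give
$$
\|fg\|_{L^1}\lesssim\|f\|_{W^{1,3/2}}\|g\|_{W^{1,1}},\qquad
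\|fg\|_{BV}\lesssim\|f\|_{W^{1,3/2}}\|g\|_{W^{1,3/2}}. \tag{3}
$$
Implicit constants depend only on $\nu$, on two fixed bump functions $\chi$ and $\theta$, and, in Section 4, on a number $K$.

## 3. A Hill vortex along an arbitrary path

Fix a radial $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and set
$$\psi=\Delta\Big(\frac{\chi-1}{4\pi|x|}\Big),\qquad \psi_\ell(x)=\ell^{-3}\psi(x/\ell).$$
The function $\psi$ is smooth, radial, and supported in $\{\frac12\le|x|\le1\}$. By the divergence theorem, $\int\psi=1$. Its sign will not matter.

**Lemma 2.** *Let $0<2r<\ell<\frac12$ and $M=2\pi r^3$. For every smooth path $X(t)$ in $\mathbb T^3$ there are a mean-zero, divergence-free field $w\in C_tW^{1,3/2}$ and a symmetric matrix field $Z\in C_tL^1$ such that*
$$\mathcal N(w)\equiv\operatorname{div}\big(M\psi_\ell(x-X)\,\dot X\otimes\dot X+Z\big). \tag{4}$$
*At each time, and for $1\le p\le\frac32$,*
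$$
\begin{aligned}
\|w\|_{W^{1,p}}&\lesssim r^{3/p-1}|\dot X|,\\
\|Z\|_{L^1}&\lesssim r^3\ell\,|\ddot X|+r^2|\dot X|+r^6\ell^{-7}|\dot X|^2,\\
\|Z\|_{BV}&\lesssim r^3\log(1/r)\,|\ddot X|+r|\dot X|+r^6\ell^{-7}|\dot X|^2 .
\end{aligned} \tag{5}
$$

*Proof.* **Hill's vortex.** On $\mathbb R^3$ define
$$
G(x)=\begin{cases}-\frac1{16}\big(15-10|x|^2+3|x|^4\big),&|x|\le1,\\[2pt] -\dfrac1{2|x|},&|x|\ge1.\end{cases}
$$
The two expressions agree to second order at $|x|=1$. Hence $G\in W^{3,\infty}$ and
$$\phi:=\Delta G=\tfrac{15}4(1-|x|^2)_+ .$$
Hill's vortex with velocity $v\in\mathbb R^3$ is $H_v=\phi v-\nabla(v\cdot\nabla G)$. In $B_1$,
$$H_v=\big(\tfrac52-3|x|^2\big)v+\tfrac32(v\cdot x)x,\qquad\nabla\phi=-\tfrac{15}2x .$$
We claim that
$$(\nabla\phi\times v)\times H_v-(v\cdot\nabla\phi)v=\nabla\Big[\phi\,\big(\tfrac32|x\times v|^2-|v|^2\big)\Big]. \tag{6}$$
The function in brackets is Lipschitz, and both sides vanish outside $B_1$. Inside $B_1$, the left side is
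$$\big(\nabla\phi\cdot(H_v-v)\big)v-(v\cdot H_v)\nabla\phi=-3\phi\,(v\cdot x)v-(v\cdot H_v)\nabla\phi .$$
The right side is
$$-3\phi\,(v\cdot x)v+3|v|^2\phi\,x+\big(\tfrac32|x|^2|v|^2-\tfrac32(v\cdot x)^2-|v|^2\big)\nabla\phi .$$
These agree because $3\phi\,x=-\frac32(1-|x|^2)\nabla\phi$. This proves (6).

**Cutting off the potential.** Put
$$g(x)=r^2\chi(x/\ell)\,G(x/r),\qquad W_v=v\,\Delta g-\nabla(v\cdot\nabla g).$$
The field $W_v$ is Lipschitz, even, mean-zero, divergence-free, and supported in $B_\ell$. It equals $H_v(x/r)$ on $B_{\ell/2}$. Since $r^2G(x/r)=-M/(4\pi|x|)$ wherever $\chi(x/\ell)\neq1$, we have
$$\Delta g=\Phi-M\psi_\ell,\qquad\text{where }\Phi(x)=\phi(x/r). \tag{7}$$
The product rule gives
$$|\nabla^kg|\lesssim r^3(r+|x|)^{-1-k}\,\mathbf 1_{B_\ell},\qquad 0\le k\le3. \tag{8}$$

Now $\operatorname{div}(W_v\otimes W_v)\equiv(\operatorname{curl}W_v)\times W_v$ and $\operatorname{curl}W_v=\nabla\Delta g\times v$. By (7) and the rescaled form of (6),
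$$\operatorname{div}(W_v\otimes W_v)\equiv(v\cdot\nabla\Phi)v-f_v,\qquad f_v:=M(\nabla\psi_\ell\times v)\times W_v. \tag{9}$$
The field $f_v$ is odd, so it has mean zero and $\Delta^{-1}f_v$ is defined on $\mathbb T^3$. It is supported where $|x|\ge\ell/2$, so (8) gives $|f_v|\lesssim r^6\ell^{-7}|v|^2$.

**Moving the vortex.** Write $v=\dot X(t)$ and $a=\ddot X(t)$, and set $w(x,t)=W_v(x-X(t))$. Below, all profiles are evaluated at $x-X(t)$. Since $w\equiv v\,\Delta g$, formula (7) gives
$$\partial_tw-\nu\Delta w\equiv\Delta\big(ag-\nu v\,\Delta g\big)-(v\cdot\nabla\Phi)v+\operatorname{div}(M\psi_\ell\,v\otimes v).$$
When we add (9), the terms $(v\cdot\nabla\Phi)v$ cancel. By (2), identity (4) holds with
$$Z=D\big(ag-\nu v\,\Delta g-\Delta^{-1}f_v\big).$$
Both $w$ and $Z$ are finite sums of translates of fixed functions, with coefficients smooth in $t$. They therefore have the stated continuity in time.

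**Estimates.** By (8), $|W_v|+|\nabla W_v|\lesssim|v|\,r^3(r+|x|)^{-4}$. Integrating gives the bound on $w$. For the three terms of $Z$ we use, in order,
$$
\begin{gathered}
\|\nabla g\|_{L^1}\lesssim r^3\ell,\qquad\|\nabla g\|_{W^{1,1}}\lesssim r^3\log(1/r),\\
\|\nabla\Delta g\|_{L^1}\lesssim r^2+r^3\ell^{-1}\lesssim r^2,\qquad\|\nabla\Delta g\|_{BV}\lesssim r+r^3\ell^{-2}\lesssim r,\\
\|D\Delta^{-1}f_v\|_{H^1}\lesssim\|f_v\|_{L^2}\lesssim r^6\ell^{-7}|v|^2 .
\end{gathered}
$$
The first line follows from (8). The second follows from (7) by scaling, because $\nabla\phi=-\frac{15}2x\,\mathbf 1_{B_1}$ has bounded variation. The third follows from Plancherel's theorem and the bound on $f_v$. ∎

## 4. The iteration step

**Lemma 3** (greedy selection)**.** *Let $\Sigma$ be a compact subset of a real Hilbert space, with $\|\sigma\|\le b$ for all $\sigma\in\Sigma$. Let $\tau_0,\dots,\tau_{N-1}$ lie in its closed convex hull. Then there are $\sigma_0,\dots,\sigma_{N-1}\in\Sigma$ such that the sums $s_n=\sum_{j<n}(\sigma_j-\tau_j)$ satisfy $\|s_n\|\le2b\sqrt n$ for all $n\le N$.*

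*Proof.* Given $s_n$, let $\sigma_n$ minimize $\langle s_n,\cdot\rangle$ on $\Sigma$. It also minimizes this functional on the closed convex hull, so $\langle s_n,\sigma_n-\tau_n\rangle\le0$. Hence $\|s_{n+1}\|^2\le\|s_n\|^2+4b^2$. ∎

A *Reynolds flow* is a pair $(u,R)$ such that $u\in C([0,1];W^{1,3/2})$ is mean-zero and divergence-free, $R\in C([0,1];L^1)$ is a symmetric matrix field, and
$$\mathcal N(u)\equiv\operatorname{div}R\quad\text{on }\mathbb T^3\times(0,1).$$
From now on, a spatial norm of a time-dependent field means its supremum over $t\in[0,1]$.

**Proposition 4.** *For each $K\ge1$ there is $C=C(K,\nu)\ge1$ with the following property. Let $\lambda\ge2$ and $\lambda^{-1}\le\delta\le K$, and let $(u,R)$ be a Reynolds flow with*
$$\|R\|_{L^1}\le\delta,\qquad\|u\|_{W^{1,3/2}}+\|R\|_{BV}\le\lambda^2. \tag{10}$$
*Then there is a Reynolds flow $(\tilde u,\tilde R)$ with $\tilde u=u$ at $t=0$ and $t=1$, such that*
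$$\|\tilde R\|_{L^1}\le C\lambda^{-1},\qquad\|\tilde u\|_{W^{1,3/2}}+\|\tilde R\|_{BV}\le C\lambda^{15}, \tag{11}$$
$$\|\tilde u-u\|_{W^{1,p}}\le C\delta^{1/2}\lambda^{26(5/2-3/p)}\qquad\text{for }\tfrac65\le p\le\tfrac32. \tag{12}$$

*Proof.* The vortex will make $N$ excursions, each of duration $1/N$. Their length scale, the cutoff radius and the core radius are
$$\eta=\lambda^{-3},\qquad\ell=\lambda^{-4},\qquad r=\lambda^{-26}.$$
Let $M=2\pi r^3$, and let $N$ be the least positive integer with $E:=M\eta^2N^2\ge15\delta$. Since $M\eta^2<15\delta$, we have $N\ge2$. Therefore
$$15\delta\le E\le60\delta\lesssim1,\qquad N=(E/2\pi)^{1/2}\lambda^{42}. \tag{13}$$

Fix $\theta\in C_c^\infty((0,1))$ with $\int_0^1\theta'(s)^2\,ds=1$. Then $|\theta|\le1$. For $y\in\mathbb T^3$ and $e\in\mathbb S^2$ define
$$\Psi_{y,e}(x)=e\otimes e\int_0^1\theta'(s)^2\,\psi_\ell\big(x-y-\eta\theta(s)e\big)\,ds .$$
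As we shall see, $E\Psi_{y,e}$ is the mean stress of an excursion from $y$ in direction $e$. The set $\Sigma$ of all $\Psi_{y,e}$ is compact in $H^3$, being a continuous image of $\mathbb T^3\times\mathbb S^2$. Its elements have norm at most
$$b:=\|\psi_\ell\|_{H^3}\lesssim\ell^{-9/2}=\lambda^{18}.$$

**Step 1: an average of excursions cancels $R$.** Let $de$ be the uniform probability measure on $\mathbb S^2$. Put
$$m(y,e,t)=\tfrac{15}2\big(|R(y,t)|-e\cdot R(y,t)e\big)+c(t).$$
The first term is nonnegative, and its integral in $(y,e)$ is at most $15\delta\le E$. So we can choose a continuous function $c(t)\in[0,E]$ such that $\iint m\,dy\,de=E$ for all $t$. Since $m$ is a Lipschitz function of $R$, hypothesis (10) gives $\|m(\cdot,e,t)\|_{BV}\lesssim\lambda^2$.

The standard fourth-moment formula on the sphere reads
$$\int_{\mathbb S^2}(e\cdot Re)\,e\otimes e\,de=\tfrac1{15}\big(2R+(\operatorname{tr}R)\,\mathrm{Id}\big).$$
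Together with $\int e\otimes e\,de=\frac13\mathrm{Id}$, it shows that
$$\int_{\mathbb S^2}m(x,e,t)\,e\otimes e\,de=\rho(x,t)\,\mathrm{Id}-R(x,t) \tag{14}$$
for a scalar function $\rho$. Define
$$\bar F(t)=\iint m(y,e,t)\,\Psi_{y,e}\,dy\,de,\qquad A=\bar F+R-\rho\,\mathrm{Id}.$$
Then $\bar F\in C([0,1];H^3)$, and $\bar F(t)/E$ lies in the closed convex hull of $\Sigma$. By (14) and a change of variables,
$$A(x,t)=\int_{\mathbb S^2}\!\int_0^1\!\!\int_{B_\ell}\theta'(s)^2\,\psi_\ell(h)\,\big[m(x-h-\eta\theta(s)e,e,t)-m(x,e,t)\big]\,e\otimes e\;dh\,ds\,de .$$
Every shift here has length at most $2\eta$, and $\|\psi_\ell\|_{L^1}\lesssim1$. Hence
$$\|A\|_{L^1}\lesssim\eta\lambda^2=\lambda^{-1},\qquad\|A\|_{BV}\lesssim\lambda^2. \tag{15}$$

**Step 2: one excursion per time slot.** Let $I_j=[j/N,(j+1)/N]$ for $0\le j<N$. Apply Lemma 3 in $H^3$ to the points $\tau_j=\frac NE\int_{I_j}\bar F\,dt$, and write the selected elements as $\sigma_j=\Psi_{y_j,e_j}$. On $I_j$ set
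$$X(t)=y_j+\eta\,\theta(Nt-j)\,e_j,$$
$$F=M\psi_\ell(x-X)\,\dot X\otimes\dot X=E\,\theta'(Nt-j)^2\,\psi_\ell(x-X)\,e_j\otimes e_j .$$
Then $\int_{I_j}(F-\bar F)\,dt=\frac EN(\sigma_j-\tau_j)$. Consider the primitive
$$S(t)=\int_0^t(F-\bar F)\,dt'.$$
By Lemma 3, the complete slots in $[0,t]$ contribute at most $2EbN^{-1/2}$ to its $H^3$ norm. The last, incomplete slot contributes at most $2Eb/N$. So (13) gives
$$\|S\|_{H^3}\le4EbN^{-1/2}\lesssim E^{3/4}\lambda^{18-21}\lesssim\lambda^{-3}. \tag{16}$$

**Step 3: the perturbation.** On each $I_j$, let $w$ and $Z$ be given by Lemma 2 for the path $X$. This path is constant near the ends of $I_j$, so $w$, $Z$ and $F$ vanish there. The pieces therefore glue together, and
$$\mathcal N(w)\equiv\operatorname{div}(F+Z)\quad\text{on }\mathbb T^3\times(0,1),\qquad w(0)=w(1)=0. \tag{17}$$
By the definition of $E$,
$$|\dot X|\lesssim\eta N\lesssim\delta^{1/2}r^{-3/2},\qquad|\ddot X|\lesssim\eta N^2\lesssim\eta^{-1}r^{-3}.$$
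Inserting these bounds in (5) yields
$$
\begin{aligned}
\|w\|_{W^{1,p}}&\lesssim\delta^{1/2}r^{3/p-5/2}=\delta^{1/2}\lambda^{26(5/2-3/p)}\qquad(1\le p\le\tfrac32),\\
\|Z\|_{L^1}&\lesssim\ell/\eta+r^{1/2}+r^3\ell^{-7}\lesssim\lambda^{-1},\\
\|Z\|_{BV}&\lesssim\eta^{-1}\log(1/r)+r^{-1/2}+r^3\ell^{-7}\lesssim\lambda^{13}.
\end{aligned} \tag{18}
$$
In particular, $\|w\|_{W^{1,1}}\lesssim\lambda^{-13}$ and $\|w\|_{W^{1,3/2}}\lesssim\lambda^{13}$.

To replace $F$ by $\bar F$ we add the corrector
$$Q(t)=-\mathbb P\operatorname{div}\big(S(t)-tS(1)\big).$$
It is mean-zero, divergence-free, continuous in time with values in $H^2$, and zero at $t=0$ and $t=1$. By its definition and (16),
$$\partial_tQ\equiv\operatorname{div}\big(\bar F-F+S(1)\big),\qquad\|Q\|_{H^2}\lesssim\lambda^{-3}. \tag{19}$$
Set $\tilde u=u+w+Q$. It agrees with $u$ at both endpoints. Since $\lambda^{-3}\le\delta^{1/2}$, estimates (18) and (19) give (12), and also $\|\tilde u\|_{W^{1,3/2}}\lesssim\lambda^{13}$.

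**Step 4: the new stress.** Let $Y=\tilde u\otimes\tilde u-u\otimes u-w\otimes w$. By (17), (19) and (2),
$$
\begin{aligned}
\mathcal N(\tilde u)&=\mathcal N(u)+\mathcal N(w)+\partial_tQ-\nu\Delta Q+\operatorname{div}Y\\
&\equiv\operatorname{div}\big(R+\bar F+Z+S(1)-\nu DQ+Y\big).
\end{aligned}
$$
As $\operatorname{div}(\rho\,\mathrm{Id})$ is a gradient, we obtain $\mathcal N(\tilde u)\equiv\operatorname{div}\tilde R$ with
$$\tilde R=A+Z+\big(S(1)-\nu DQ\big)+Y .$$
Each of these four terms is symmetric and belongs to $C([0,1];L^1)$.

The first two are bounded in (15) and (18). The third is $O(\lambda^{-3})$ in $H^1$, hence in $BV$, by (16) and (19). Finally, $Y$ is a sum of seven products, each with one factor from $\{u,Q\}$ and the other from $\{w,Q\}$. A factor of the first kind is $O(\lambda^2)$ in $W^{1,3/2}$. A factor of the second kind is $O(\lambda^{-3})$ in $W^{1,1}$ and $O(\lambda^{13})$ in $W^{1,3/2}$. By (3),
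$$\|Y\|_{L^1}\lesssim\lambda^{-1},\qquad\|Y\|_{BV}\lesssim\lambda^{15}.$$
This proves (11). ∎

## 5. Proof of Theorem 1

Start from
$$u_0=(1-t)U_0+tU_1,\qquad R_0=D\Delta^{-1}\mathcal N(u_0).$$
The field $\mathcal N(u_0)$ is smooth and has zero spatial mean. By (2), $(u_0,R_0)$ is a smooth Reynolds flow.

Put $\delta_0=K=1+\|R_0\|_{L^1}$, and let $C$ be the constant of Proposition 4 for this $K$. Choose $\lambda_0\ge\max(2,C)$ with $\lambda_0^2\ge\|u_0\|_{W^{1,3/2}}+\|R_0\|_{BV}$, and define
$$\lambda_{q+1}=\lambda_q^8,\qquad\delta_{q+1}=C\lambda_q^{-1}.$$
For all $q\ge0$ we have $\lambda_q^{-1}\le\delta_q\le K$ and $C\lambda_q^{15}\le\lambda_{q+1}^2$. Thus conclusion (11) at stage $q$ implies hypothesis (10) at stage $q+1$. By induction we obtain Reynolds flows $(u_q,R_q)$ with
$$u_q(0)=U_0,\qquad u_q(1)=U_1,\qquad\|R_q\|_{L^1}\le\delta_q\to0 .$$

For $p_*=\frac{1201}{1000}$ we have $\frac52-\frac3{p_*}=\frac5{2402}$. So for $q\ge1$, estimate (12) gives
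$$\|u_{q+1}-u_q\|_{W^{1,p_*}}\le C^{3/2}\,\lambda_{q-1}^{-\frac12+8\cdot26\cdot\frac5{2402}}=C^{3/2}\,\lambda_{q-1}^{-161/2402}.$$
This is summable. Hence $u_q$ converges to some $u$ in $C([0,1];W^{1,p_*})$. Since $W^{1,6/5}\subset L^2$, it also converges in $C([0,1];L^2_\sigma)$. In particular $u(0)=U_0$, $u(1)=U_1$, and $u_q\otimes u_q\to u\otimes u$ in $C([0,1];L^1)$.

Let $\varphi$ be smooth and divergence-free on $\mathbb T^3\times[0,1]$. Test $\mathcal N(u_q)\equiv\operatorname{div}R_q$ against $\varphi$ multiplied by time cutoffs increasing to $\mathbf 1_{(0,1)}$. Since $u_q$ is continuous in $L^2$, this gives
$$\Big[\int_{\mathbb T^3}u_q\cdot\varphi\,dx\Big]_{t=0}^{t=1}=\int_0^1\!\!\int_{\mathbb T^3}\big[u_q\cdot\partial_t\varphi+(u_q\otimes u_q-R_q):\nabla\varphi+\nu u_q\cdot\Delta\varphi\big]\,dx\,dt. \tag{20}$$
Letting $q\to\infty$, we find that $u$ satisfies (20) with zero stress. When $\varphi$ vanishes near $t=1$, this is (1). Theorem 1 is proved, and with it Theorem A. ∎

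Because the endpoints are attained exactly, nonuniqueness follows by concatenation. The next statement contains [11, Theorem 1.2].

**Corollary 5.** *Every smooth $U_0\in L^2_\sigma$ is the initial value of infinitely many weak solutions in $C([0,1];W^{1,p_*})$ that coincide on $[0,\frac12]$ and are pairwise distinct at $t=1$.*

*Proof.* If $u$ solves the equations on $[0,1]$ with viscosity $\nu/2$, then $2u(x,2t)$ solves them on $[0,\frac12]$ with viscosity $\nu$. So Theorem 1 also holds on intervals of length $\frac12$. Fix one solution joining $U_0$ to $0$ on $[0,\frac12]$. Continue it on $[\frac12,1]$ by a solution joining $0$ to an arbitrary smooth $U_1\in L^2_\sigma$. Adding the identities (20), with zero stress, for the two intervals shows that the result is a weak solution. ∎
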